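# Acyclic subgraphs with high chromatic number: beyond the exponent 5/9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(G)$ be the largest chromatic number of an acyclic subgraph of a digraph $G$. We prove that an $n$-vertex digraph with bipartite independence number less than $s$ satisfies $f(G)\ge (n/s)^{1/\sqrt3-o(1)}$. This improves Yuster's bound $n^{5/9-o(1)}s^{-14/9}$ in both parameters, and it improves the Fox–Kwan–Sudakov bound $n^{5/9-o(1)}$ for tournaments. We also prove $f(G)\ge (n/\alpha(G))^{4/7-o(1)}$ for every digraph. Finally, we lower the upper bound for tournaments from $O(n^{3/4}\log n)$ to $O(n^{2/3}\log n)$.

## 1. Introduction

Digraphs are finite and loopless. The chromatic number $\chi(G)$ and the independence number $\alpha(G)$ are those of the underlying graph. The *bipartite independence number* $\alpha^*(G)$ is the largest $m$ for which there are two disjoint $m$-sets of vertices with no arc between them. Tournaments have $\alpha^*=0$.

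Addario-Berry, Havet, Linhares Sales, Reed and Thomassé [1] asked how large $f(G)$ must be in terms of $\chi(G)$. Splitting the arcs into forward and backward arcs of a vertex order gives the folklore bound $f(G)\ge\sqrt{\chi(G)}$. Nassar and Yuster [6] initiated the study of the tournament case. To my knowledge, the best previous results are the following.

* **Fox, Kwan and Sudakov [2].** Every $n$-vertex tournament has $f\ge n^{5/9-o(1)}$, and some $n$-vertex tournament has $f=O(n^{3/4}\log n)$.
* **Yuster [8].** If $G$ has $n$ vertices and $\alpha^*(G)\le s$, where $s\ge1$, then $f(G)\ge n^{5/9-o(1)}s^{-14/9}$. This exceeds $\sqrt{n/s}$ only for $s$ up to about $n^{1/19}$.

We improve all three bounds. Below, $c>0$ denotes an absolute constant.

**Theorem 1.** *Let $1\le s\le n$ be integers. Every $n$-vertex digraph $G$ with $\alpha^*(G)<s$ satisfies*
$$f(G)\ \ge\ c\,\frac{(n/s)^{1/\sqrt3}}{\ln^3(en/s)}.$$

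Since $1/\sqrt3=0.577\ldots$ and $5/9=0.555\ldots$, this is a polynomial improvement already for tournaments. It also exceeds $\sqrt{n/s}$ whenever $n/s$ is large.

At a small cost in the exponent, the hypothesis on $\alpha^*$ can be removed.

**Theorem 2.** *Every $n$-vertex digraph $G$ with independence number $\alpha$ satisfies*
$$f(G)\ \ge\ c\,\frac{(n/\alpha)^{4/7}}{\ln^3(en/\alpha)}.$$

We always have $\alpha\le2\alpha^*+1$, whereas $\alpha^*$ can be $n/2$ when $\alpha=2$. As $4/7>5/9$, Theorem 2 also strengthens Yuster's theorem on its own.

**Theorem 3.** *There are $n$-vertex tournaments with $f=O(n^{2/3}\log n)$.*

The lower bounds have two immediate consequences.

**Corollary 4.**

1. *For $0<\varepsilon<4/7$, every $n$-vertex digraph satisfies $f(G)\ge c_\varepsilon\,(\chi(G)/\ln(en))^{4/7-\varepsilon}$.*
2. *If $np\to\infty$, then with high probability every orientation of $G(n,p)$ has $f\ge(np)^{1/\sqrt3-o(1)}$.*

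*Proof.* (1) Let $\rho^*$ be the maximum of $|X|/\alpha(G[X])$ over nonempty vertex sets $X$. Repeatedly removing a largest independent set gives $\chi(G)\le1+\rho^*\ln n$. Apply Theorem 2 to a maximizing $X$.

(2) For $s=\lceil3\ln(np)/p\rceil$ we have $\Pr(\alpha^*\ge s)\le\binom ns^2e^{-ps^2}\le(np)^{-s}$. Apply Theorem 1. ∎

Thus the folklore bound can be improved by a power of $\chi(G)$ for every digraph with $\chi(G)\ge(\ln n)^{8+\delta}$, where $\delta>0$ is fixed and $n$ is large. We do not settle the case of smaller chromatic number. The exponent for tournaments also remains undetermined, between $1/\sqrt3$ and $2/3$.

**Methods and credit.** We start from the dichotomy of Fox, Kwan and Sudakov: either a random order works, or there is a large, almost acyclic piece. Cutting such a piece into consecutive blocks is also their idea. We prove the dichotomy for arbitrary digraphs with the container algorithm of Kleitman and Winston [5].

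There are two main new steps. First, the earlier proofs keep one piece and discard the rest of the digraph, whereas we decompose the digraph into pieces and interleave all of them. Second, for Theorem 1 we order the blocks recursively, using an induction hypothesis in which the order must refine a given random labelling.

The proof of Theorem 2 uses the Gallai–Milgram theorem and maximal independent sets in the manner of Yuster [8]. Theorem 3 uses the Rödl–Winkler construction [7] and the analysis in [2], with different parameters and a cheaper union bound.

## 2. Backward sets and pieces

Deleting one arc from each directed 2-cycle does not change the underlying graph, so we assume there are no such cycles. Write $V=V(G)$ and $[m]=\{1,\dots,m\}$.

Given a linear order $\prec$ on $X\subseteq V$, call $K\subseteq X$ **backward** if it spans no arc $v\to v'$ with $v\prec v'$. Let $\beta(\prec)$ be the largest size of a backward set. The forward arcs form an acyclic subgraph whose independent sets are exactly the backward sets. Hence every order on $V$ satisfies
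$$f(G)\ge n/\beta(\prec).\tag{1}$$

In Sections 2–4, $s$ is a positive integer, and
$$\rho=n/s,\qquad \ell=\ln(e\rho).$$
We assume that $\rho$ exceeds a sufficiently large absolute constant. For bounded $\rho$, Theorems 1 and 2 (the latter with $s=\alpha$) follow from $f(G)\ge1$.

We use two standard estimates. For real $z\ge s$,
$$V\text{ has at most }e^{z\ell}\text{ subsets of size at most }z.\tag{2}$$
If $Z$ is a sum of independent indicator variables with mean at most $\mu$, then $\mathbb E e^Z\le e^{(e-1)\mu}$, so
$$\Pr(Z\ge2\mu+z)\le e^{-z}.\tag{3}$$

**Definition.** Let $k\ge1$ be real. A **$k$-piece** is a set $S\subseteq V$ with $q:=\lfloor|S|/k\rfloor\ge1$, together with a map $h:S\to[q]$, such that every vertex of $S$ is incident with at most $q$ bad arcs. Here an arc $v\to v'$ of $G[S]$ is **bad** if $h(v)\ge h(v')$.

For $F\subseteq S$, let $B(F)$ consist of $F$ and all vertices joined to $F$ by a bad arc in either direction. Then
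$$kq\le|S|\le2kq,\qquad |B(F)|\le2q|F|,\qquad q\ge\frac{k}{2\alpha(G)}.\tag{4}$$
For the last inequality, some level $h^{-1}(j)$ has at least $k$ vertices. All arcs inside it are bad, so it contains an independent set of size at least $k/(q+1)$.

By removing pieces greedily, we can partition any $X\subseteq V$ as
$$X=R\cup S_1\cup\dots\cup S_t,$$
where each $S_i$ is a $k$-piece, with parameter $q_i$, and $R$ contains no $k$-piece. We call this a **$k$-decomposition**. The map $h$, bad arcs and $B(\cdot)$ are then understood within each piece.

**Lemma 5.** *Let $k\ge s$, and suppose $R\subseteq V$ contains no $k$-piece. With probability at least $1-\rho^{-3}$, a uniformly random order on $R$ has $\beta\le500k\ell^3$.*

*Proof.* Let $L$ be a power of two with $\rho\le L<2\rho$, and put $\varepsilon=1/(100k\ell)$. Define a graph $\Gamma$ on $R\times[L]$ by joining $(v,i)$ to $(v',i')$ whenever $v\to v'$ and $i<i'$.

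*Claim. If $W\subseteq R\times[L]$ and $|W|\ge L/\varepsilon$, then $\Gamma[W]$ has maximum degree at least $\varepsilon|W|$.*

Let $W_v=\{i:(v,i)\in W\}$. The vertices with $|W_v|\le2$ account for at most $2n\le2kL\le|W|/2$ elements of $W$. Every other vertex satisfies
$$3L/m\le|W_v|<6L/m$$
for some $m\in\{4,8,\dots,L\}$. There are at most $2\ell$ such values of $m$. For one of them, the corresponding set $S$ of vertices therefore satisfies
$$|W|\le24\ell\,|S|\,L/m.\tag{5}$$
In particular, $|S|\ge km$.

Cut $[L]$ into $m$ intervals of length $L/m$. For $v\in S$, let $g(v)$ be the least index such that the first $g(v)$ intervals contain at least $L/m$ elements of $W_v$. They contain fewer than $2L/m$, so the later intervals also contain at least $L/m$.

Suppose $v\to v'$ is an arc in $S$ with $g(v)\le g(v')$. Then $(v,\min W_v)$ has at least $L/m$ neighbours in $\{v'\}\times W_{v'}$, and $(v',\max W_{v'})$ has at least $L/m$ neighbours in $\{v\}\times W_v$. If the claim fails, then by (5) each vertex of $S$ is incident with at most
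$$2\varepsilon|W|m/L\le48\varepsilon\ell|S|\le|S|/k$$
such arcs. Since $m\le\lfloor|S|/k\rfloor$, the map $h=m+1-g$ makes $S$ a $k$-piece. This contradiction proves the claim.

Now run the Kleitman–Winston algorithm on an input $I\subseteq R\times[L]$. Start with $W=R\times[L]$ and $F=\emptyset$. While $|W|\ge L/\varepsilon$, take a vertex $w$ of maximum degree in $\Gamma[W]$, breaking ties by a fixed order.

* If $w\in I$, add $w$ to $F$, and delete $w$ and its neighbours from $W$.
* Otherwise, delete only $w$ from $W$.

Call the outputs $F(I)\subseteq I$ and $W(I)$. The input $F(I)$ produces the same run, so $W(I)=W(F(I))$. If $I$ is independent, then $I\subseteq F(I)\cup W(I)$. By the claim, each addition to $F$ multiplies $|W|$ by at most $1-\varepsilon$. Hence
$$|F(I)|\le1+\varepsilon^{-1}\ln\rho\le z:=100k\ell^2.$$

Generate the random order by sorting independent uniform variables $U_v\in(0,1]$. For $A\subseteq R$, put $\hat A=\{(v,\lceil LU_v\rceil):v\in A\}$. If $K$ is backward, then $\hat K$ is independent in $\Gamma$. Thus $\hat K\subseteq\hat A\cup W(\hat A)$ for some $A\subseteq K$ with $|A|\le z$.

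Fix any $A\subseteq R$ with $|A|\le z$, and condition on $(U_v)_{v\in A}$. The number of $v\in R\setminus A$ with $(v,\lceil LU_v\rceil)\in W(\hat A)$ is a sum of independent indicators with mean at most $1/\varepsilon$. By (2) and (3), with probability at least $1-e^{-3\ell}$ this number is at most $2/\varepsilon+z\ell+3\ell$ for all such $A$. In that event,
$$\beta\le z+2/\varepsilon+z\ell+3\ell\le500k\ell^3.\qquad∎$$

## 3. Proof of Theorem 1

Throughout this section $\alpha^*(G)<s$, and so $\alpha(G)<2s$. For an $s$-set $F\subseteq V$, let $E(F)$ consist of $F$ and all vertices with no neighbour in $F$. Then
$$|E(F)|<2s.\tag{6}$$

An order **respects** a labelling if the labels are nondecreasing along the order. Tuples of labels are compared lexicographically.

**Lemma 6.** *Fix $Y\subseteq V$, a map $\sigma:Y\to[g]$, and $z\ge0$. Let $\eta:Y\to[b]$ be uniformly random. With probability at least $1-e^{-z}$, every order on $Y$ that respects $(\sigma,\eta)$ has*
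$$\beta\le4|Y|/b+3sgb\ell+z.$$

*Proof.* Consider an array $(F_{ij})_{i\in[g],j\in[b]}$ of subsets of $V$, each empty or of size $s$. By (2), there are at most $e^{sgb\ell}$ arrays. Let $E$ be the union of the sets $E(F_{ij})$ over the nonempty $F_{ij}$.

For $v\in Y\setminus E$ with $\sigma(v)=i$, call $j$ *allowed* for $v$ if

* $F_{ij}\neq\emptyset$,
* there is no arc from $F_{ij'}$ to $v$ with $j'<j$, and
* there is no arc from $v$ to $F_{ij'}$ with $j'>j$.

At most two values are allowed for $v$. Indeed, suppose $j_1<j_2<j_3$ are allowed. As $v\notin E$, it has a neighbour in $F_{ij_2}$. One direction of that arc rules out $j_1$, and the other rules out $j_3$.

By (3) and a union bound, the following holds with probability at least $1-e^{-z}$: for every array, at most $4|Y|/b+sgb\ell+z$ vertices $v\in Y\setminus E$ have $\eta(v)$ allowed.

Now let $K$ be backward in an order respecting $(\sigma,\eta)$. If $K$ has at least $s$ vertices with label $(i,j)$, let $F_{ij}$ consist of $s$ of them. Otherwise let $F_{ij}=\emptyset$. By (6), at most $2sgb$ vertices of $K$ lie in $E$ or have a label $(i,j)$ with $F_{ij}=\emptyset$. For every other $v\in K$ the value $\eta(v)$ is allowed, because $K$ is backward. ∎

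Put
$$\gamma=1-\frac1{\sqrt3}=0.4226\ldots,\qquad\Lambda=12000\,\ell^3.$$
The equation $3(1-\gamma)^2=1$ is equivalent to
$$(1-2\gamma)(2-\gamma)+\gamma^2=\gamma.\tag{7}$$

**Proposition 7.** *Let $X\subseteq V$, let $a\ge1$ be an integer, and let $y\ge1$ be real, with $|X|\le sa^2y$. Let $\xi:X\to[a]$ be uniformly random. With probability at least $1-(|X|/2n)^2$, there is an order on $X$ that respects $\xi$ and has*
$$\beta\le\Lambda\,sa\,y^\gamma.$$

Taking $X=V$, $a=1$ and $y=\rho$ gives an order with $\beta\le\Lambda s\rho^\gamma$. Theorem 1 then follows from (1).

*Proof.* We use induction on $|X|$, simultaneously for all $a$ and $y$. There is nothing to prove if $|X|\le\Lambda say^\gamma$, so assume otherwise. Then $|X|\ge s$, and since $\rho$ is large,
$$4\rho^{-3}\le\tfrac12(|X|/2n)^2.\tag{8}$$

If $y\le\ell^3$, apply Lemma 6 with $g=1$, $b=a$ and $z=3\ell$. With probability at least $1-\rho^{-3}$, it gives $\beta\le4say+3sa\ell+3\ell\le\Lambda sa$. We may therefore assume $y>\ell^3$. In particular, $y$ is large.

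**Step 1: parameters and blocks.** Set
$$u=10y^\gamma,\qquad k=sau,\qquad x=\lceil y/u^2\rceil,\qquad r=\lceil u/x\rceil.$$
Using $5/12<\gamma<1/2$ and $k\le|X|\le n$, we have
$$2\le x\le\frac{y^{1-2\gamma}}{50},\qquad 4x\le u\le rx\le2u,\qquad 4\le r\le u,\qquad u\ge\ell^{5/4},\qquad au\le\rho.$$

Fix a $k$-decomposition $X=R\cup S_1\cup\dots\cup S_t$, independently of $\xi$. Put $w_i=q_i/(au)$. By (4),
$$w_i\ge\frac14,\qquad\sum_iw_i\le\frac{|X|}{kau}\le x,\qquad t\le4x.\tag{9}$$

List each $S_i$ with $h$ nondecreasing, and cut the list into $ar$ consecutive **blocks** whose sizes differ by at most one. Since $|S_i|\ge k\ge ar$, each block of $S_i$ has size at most
$$\frac{2|S_i|}{ar}\le\min\{4sauxw_i,\ |X|/2\}.\tag{10}$$
Index the blocks of each piece, in order, by the lexicographically ordered set $[a]\times[r]$. Write $(m(v),j(v))$ for the index of the block containing $v$.

**Step 2: expose $\xi$.** On $X\setminus R$, make the following definitions.

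* The **slot** of $v$ is $\sigma(v)=(\xi(v),j(v))$. There are $ar$ slots.
* A **cell** is a nonempty intersection of a block with a fibre of $\xi$.
* A **diagonal** of $S_i$ is a set $\{v\in S_i:m(v)-\xi(v)=\delta\}$, where $\delta$ is an integer with $|\delta|<a$.

Each piece is partitioned into fewer than $2a$ diagonals, and each diagonal is a union of cells. On a diagonal we have $\sigma(v)=(m(v)-\delta,j(v))$. Therefore:

> $(\ast)$ Distinct cells of one diagonal lie in distinct blocks and distinct slots, and their slots come in the same order as their blocks.

We claim that each of the following statements fails with probability at most $\rho^{-3}$.

1. There is an order on $R$ that respects $\xi$ and has $\beta\le500k\ell^3$.
2. For every $i$, every cell of $S_i$ has at most $9suxw_i$ vertices.
3. For every $i$, every diagonal $T$ of $S_i$, and every $F\subseteq S_i$ with $|F|\le s$, we have $|B(F)\cap T|\le5suw_i$.

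Sorting $R$ by $\xi$ and breaking ties at random gives a uniformly random order. So Lemma 5 proves the claim for statement 1.

For statement 2, there are at most $ta^2r\le8\rho^2$ pairs consisting of a block and a value of $\xi$. By (10), the corresponding intersection in $S_i$ has mean size at most $4suxw_i$. By (3), it violates the bound with probability at most $e^{-suxw_i}\le e^{-u/4}$.

For statement 3, there are at most $2at\,e^{s\ell}\le2\rho e^{s\ell}$ triples $(i,\delta,F)$. For each, $|B(F)\cap T|$ is a sum of independent indicators with mean at most $2q_is/a=2suw_i$. It violates the bound with probability at most $e^{-su/4}$.

Both union bounds are less than $\rho^{-3}$, because $u\ge\ell^{5/4}$. From now on, fix $\xi$ satisfying statements 1–3.

**Step 3: expose a second labelling.** Let $\eta:X\setminus R\to[x]$ be a new uniformly random labelling. We use it twice.

First, each cell $Z$ of $S_i$ satisfies $|Z|\le sx^2y_i$, where
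$$y_i:=9uw_i/x\ge1.$$
Also $|Z|\le|X|/2$, by (10). Apply the induction hypothesis to $Z$, with parameters $x,y_i$ and labelling $\eta|_Z$. It gives an order on $Z$ that respects $\eta$ and has
$$\beta\le\Lambda sx\,y_i^\gamma.\tag{11}$$
The probability that this fails for some cell is at most $\sum_Z(|Z|/2n)^2\le\frac12(|X|/2n)^2$.

Second, consider all sets of the form
$$Y=\bigcup_T\bigl(B(F_T)\cap T\bigr),\tag{12}$$
where $T$ ranges over the diagonals, $F_T\subseteq T$ and $|F_T|\le s$. This family does not depend on $\eta$, and it has at most $e^{2ats\ell}\le e^{2k\ell}$ members. By statement 3 and (9), each member satisfies
$$|Y|\le\sum_i2a\cdot5suw_i\le10kx.$$
Apply Lemma 6 to every such $Y$, with $g=ar$, $b=x$ and $z=2k\ell+3\ell$. With probability at least $1-\rho^{-3}$, every order respecting $(\sigma,\eta)$ on any such $Y$ has
$$\beta\le40k+6k\ell+2k\ell+3\ell\le51k\ell.\tag{13}$$

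By (8), the total failure probability in Steps 2 and 3 is at most $(|X|/2n)^2$. The event in the proposition depends only on $\xi$, so it suffices to construct the required order when no failure occurs.

**Step 4: the order.** Sort $X\setminus R$ by $(\sigma,\eta)$. Break ties first by a fixed enumeration of the cells, and then by the cell orders from (11). Since $\sigma$ is constant on each cell and the cell orders respect $\eta$, the resulting order extends every cell order. It also respects $\xi$. Merge it with the order on $R$ from statement 1, keeping $\xi$ nondecreasing.

Let $K$ be backward in this order. For each diagonal $T$, let $F_T$ consist of the first $\min\{s,|K\cap T|\}$ vertices of $K\cap T$. Define $Y$ by (12). If $|K\cap T|\le s$, then $K\cap T\subseteq Y$. Otherwise, let $Z_T$ be the cell containing the last vertex of $F_T$. We claim that
$$K\cap T\subseteq Y\cup E(F_T)\cup Z_T.$$

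To see this, take $v\in K\cap T$ outside $E(F_T)\cup Z_T$. It comes after all of $F_T$ and has a neighbour $v'\in F_T$. As $K$ is backward, the arc is $v\to v'$. By $(\ast)$, the vertex $v$ lies in a later block than $v'$, so $h(v)\ge h(v')$. Thus the arc is bad, and $v\in B(F_T)\cap T\subseteq Y$.

The sets $E(F_T)$ have total size at most $2at\cdot2s\le4k$. Combining this with statement 1, (11) and (13) gives
$$|K|\le555k\ell^3+2a\,\Lambda sx\sum_iy_i^\gamma.$$
The first term is $5550\ell^3say^\gamma\le\frac12\Lambda say^\gamma$.

For the second term, $w_i\ge1/4$ implies $w_i^\gamma\le4w_i$. Together with $9^\gamma\le3$ and (9), this gives $\sum_iy_i^\gamma\le12x(u/x)^\gamma$. By (7), the second term is therefore at most
$$24\Lambda sa\,x^{2-\gamma}u^\gamma\le\frac{24\sqrt{10}}{50^{3/2}}\,\Lambda sa\,y^{(1-2\gamma)(2-\gamma)+\gamma^2}\le\tfrac12\Lambda sa\,y^\gamma.$$
Hence $|K|\le\Lambda say^\gamma$, which completes the induction. ∎

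## 4. Proof of Theorem 2

We use the Gallai–Milgram theorem [3]: *the vertex set of any digraph $D$ can be partitioned into at most $\alpha(D)$ directed paths.*

In this section, let
$$s=\alpha(G),\qquad x=\lceil\rho^{1/7}\rceil,\qquad k=sx^3.$$
Fix a $k$-decomposition $V=R\cup S_1\cup\dots\cup S_t$. We shall find an order on $V\setminus R$ with $\beta<800k$. Concatenating it with an order on $R$ from Lemma 5 gives $\beta=O(s\rho^{3/7}\ell^3)$, and (1) then proves the theorem.

**The random order.** By (4), we have $q_i\ge x^3/2$ and $\sum_iq_i\le n/k\le x^4$. In particular, $t\le2x$. Put
$$d_i=\lceil q_i/x^2\rceil,\qquad\theta_i=xd_i.$$
Then
$$\theta_i\ge x^2/2,\qquad\sum_i\theta_i\le2x^3,\qquad|B(\{v\})|\le2x\theta_i\quad(v\in S_i).\tag{14}$$

Assign $v\in S_i$ to **layer** $\lceil h(v)/d_i\rceil\in[x^2]$. All pieces share the same $x^2$ layers. Place the layers in increasing order, and order each layer uniformly at random, independently. If an arc inside a backward set joins vertices of one piece lying in different layers, then it is bad.

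Call a set **$p$-tiled** if it can be partitioned into directed paths with $p$ vertices, each contained in one layer. For such a set to be backward, every one of these paths must appear in reverse order. So a fixed $p$-tiled set of size $m$ is backward with probability at most $(p!)^{-m/p}\le(e/p)^m$. Consequently, for a fixed set $Y$ and any positive $z\ge e^3|Y|/p$,
$$\Pr\bigl(Y\text{ has a backward $p$-tiled subset of size at least }z\bigr)\le\sum_{m\ge z}\left(\frac{e^2|Y|}{mp}\right)^m\le2e^{-z}.\tag{15}$$

We claim that some outcome has both of the following properties.

**(a)** If $F\subseteq V\setminus R$ satisfies $|F|\le1600sx$ and $|B(F)|\le1600kx$, then every backward $200x$-tiled subset of $B(F)$ has fewer than $200k$ vertices.

**(b)** For every $i$, if $F\subseteq S_i$ and $|F|\le sd_i$, then every backward $\theta_i$-tiled subset of $B(F)$ has fewer than $50s\theta_i$ vertices.

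In (b) we have $|B(F)|\le2s\theta_i^2$, by (14). Since $e^3<25$, estimate (15) applies in both cases. By (2), the total failure probability is at most
$$2e^{1600sx\ell-200sx^3}+\sum_i2e^{sd_i\ell-50sd_ix}.$$
This is less than $1$, because $x$ is large, $t\le2x$ and $\ell\le1+7\ln x$.

Fix an order satisfying (a) and (b). Suppose for a contradiction that $K\subseteq V\setminus R$ is backward and $|K|=800k$.

**Vertices with many bad neighbours.** Start with $K'=K$ and $F=\emptyset$. While some $v\in K'\cap S_i$, for some $i$, has $|B(\{v\})\cap K'|\ge\theta_i$, add $v$ to $F$ and remove $B(\{v\})$ from $K'$. At the end, put $K_0=K\setminus K'$ and $K_i=K'\cap S_i$.

By (14), we have $|F|\le2|K|/x^2=1600sx$ and $|B(F)|\le2x|K|=1600kx$. Also $K_0\subseteq B(F)$.

Applying the Gallai–Milgram theorem in each layer partitions $K_0$ into at most $sx^2$ directed paths, each inside a layer. Discarding fewer than $200x$ vertices from the end of each path leaves a $200x$-tiled set. By (a),
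$$|K_0|\le sx^2\cdot200x+200k=400k.$$

**The remaining vertices.** Fix $i\ge1$. Split $K_i$ into $d_i$ classes according to the residue of $h$ modulo $d_i$. Two vertices of one class either have the same value of $h$ or lie in different layers. So every arc inside a class is bad.

Choose a maximal independent subset of each class, and let $F_i$ be the union of these subsets. Then $|F_i|\le sd_i$, and maximality gives $K_i\subseteq B(F_i)$.

Remove from $K_i$ a maximal family of disjoint directed paths with $\theta_i$ vertices, each inside a layer. By (b), fewer than $50s\theta_i$ vertices are removed. Let $Q$ be the remainder.

The digraph $G[Q]$ is acyclic, since $Q$ is backward. Colour $v\in Q$ by the largest number of vertices on a directed path in $Q$ that ends at $v$ and stays in the layer of $v$. The colours lie in $[\theta_i]$, and the colouring is proper inside each layer.

For each layer independently, choose a uniformly random colour in $[\theta_i]$, and keep the vertices of $Q$ in that layer with that colour. Each vertex survives with probability $1/\theta_i$. No arc inside a layer survives. The arcs between layers are bad, so by the stopping rule there are at most $\theta_i|Q|/2$ of them, and each survives with probability $1/\theta_i^2$. Deleting one end of every surviving arc leaves an independent set. Taking expectations gives
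$$s\ge\frac{|Q|}{\theta_i}-\frac{|Q|}{2\theta_i}.$$
Thus $|Q|\le2s\theta_i$, and $|K_i|\le52s\theta_i$.

Finally, (14) gives
$$|K|\le400k+52s\sum_i\theta_i\le504k,$$
a contradiction. ∎

## 5. Proof of Theorem 3

We use an affine version of the construction in [2, 7]. The saving over [2] comes from taking the union bound over ordered subsets, rather than over orders of the whole vertex set. This allows smaller buckets.

Let $p$ be a large prime, and take the vertex set $\mathbb F_p^2\times[p]$. The $p$ vertices above a point of $\mathbb F_p^2$ form a *bucket*. For each affine line $\lambda$ and each vertex $v$ above $\lambda$, choose an independent uniform label $U_{\lambda,v}\in(0,1]$.

Two vertices in different buckets determine a unique line $\lambda$. Direct the arc between them from the larger $\lambda$-label to the smaller. Direct the arcs inside buckets arbitrarily. Put $r_0=\lfloor p/(120\ln p)\rfloor$.

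**Claim.** *With positive probability, for every $r\in[r_0]$, every sequence of $8rp^2$ distinct vertices contains a backward set of size $r$, with respect to the order of the sequence.*

Fix $r$ and such a sequence $X$. Let $Z$ count the vertices of $X$ above a uniformly random line. A point lies on this line with probability $1/p$, and two distinct points do so with probability $1/(p^2+p)<1/p^2$. Hence only pairs in a common bucket have positive covariance, and
$$\mathbb EZ=8rp,\qquad\operatorname{Var}Z\le|X|\cdot p\cdot\frac1p=8rp^2.$$
By Chebyshev's inequality, $\Pr(Z<4rp)\le1/2$. So at least $p^2/2$ lines have at least $4rp$ vertices of $X$ above them.

For such a line $\lambda$, scan these vertices in order until $r$ have been accepted. Suppose $j<r$ have been accepted so far. Skip the next vertex if its bucket already contains an accepted vertex. Otherwise test it, accepting it if its $\lambda$-label lies in $(j/r,(j+1)/r]$. The accepted vertices form a backward set.

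At most $rp$ vertices are skipped, and each test succeeds with probability $1/r$, independently of the past. So the scan fails to accept $r$ vertices with probability at most
$$\Pr\bigl(\operatorname{Bin}(3rp,1/r)<p\bigr)\le2^p\left(1-\frac1{2r}\right)^{3rp}\le e^{-p/2}.$$
Different lines use independent labels, so all scans fail with probability at most $e^{-p^3/4}$. For each $r\le r_0$ there are at most $(p^3)^{8rp^2}\le e^{p^3/5}$ sequences. Since $r_0e^{-p^3/20}<1$, the claim follows.

Fix a tournament satisfying the claim. Any acyclic subgraph consists of forward arcs of some order, and the backward sets of that order are independent in the subgraph. While $m\ge8p^2$ vertices remain uncoloured, give a new colour to a backward set of size
$$\min\left\{r_0,\left\lfloor\frac m{8p^2}\right\rfloor\right\}\ge\min\left\{r_0,\frac m{16p^2}\right\}.$$
This uses at most $p^3/r_0+16p^2\ln(p^3)+1$ colours. Give each of the fewer than $8p^2$ remaining vertices its own colour. The total is $O(p^2\ln p)$.

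For large $n$, choose a prime $p$ with $n^{1/3}\le p\le2n^{1/3}$, and take an $n$-vertex subtournament. ∎

**Remark.** For a tournament, $\min_\prec\beta(\prec)$ is the parameter known as its directed clique number (see [4]). Proposition 7 and the claim above show that its maximum over $n$-vertex tournaments lies between $\Omega(n^{1/3}/\log n)$ and $O(n^{1-1/\sqrt3}\log^3n)$.

## References

[1] L. Addario-Berry, F. Havet, C. Linhares Sales, B. Reed and S. Thomassé, Oriented trees in digraphs, *Discrete Math.* 313 (2013), 967–974.

[2] J. Fox, M. Kwan and B. Sudakov, Acyclic subgraphs of tournaments with high chromatic number, *Bull. London Math. Soc.* 53 (2021), 619–630; arXiv:1912.07722.

[3] T. Gallai and A. N. Milgram, Verallgemeinerung eines graphentheoretischen Satzes von Rédei, *Acta Sci. Math. (Szeged)* 21 (1960), 181–186.

[4] G. Gutowski and M. Rams, A note on the complexity of directed clique, arXiv:2602.11773 (2026).

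[5] D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982), 167–172.

[6] S. Nassar and R. Yuster, Acyclic subgraphs with high chromatic number, *European J. Combin.* 75 (2019), 11–18; arXiv:1811.05734.

[7] V. Rödl and P. Winkler, A Ramsey-type theorem for orderings of a graph, *SIAM J. Discrete Math.* 2 (1989), 402–406.

[8] R. Yuster, Acyclic subgraphs of digraphs with high chromatic number, arXiv preprint, December 2025.
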